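\documentclass[onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{propty}{Property}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\sat}{\operatorname{sat}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Exact trackability conditions and global full-pose tracking for thrust-vectoring VTOL UAVs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines which position and attitude trajectories can be tracked by a VTOL UAV whose control force is bounded and confined to a cone. For references with bounded angular velocity and some torque to spare, uniform asymptotic tracking is possible if and only if the reference force is admissible and two explicit inequalities hold. One concerns the mean force, the other the attitude during prolonged free fall. Whenever tracking is possible locally, a hybrid controller achieves it globally and robustly within the actuator limits. In particular, a vehicle whose maximum thrust exceeds its weight can track every such feasible trajectory of bounded velocity, even one that saturates thrust and tilt at all times. An example shows that the torque reserve cannot be removed. For unconstrained torque and bounded jerk, a closed-form law tracks globally every exponentially trackable reference. Combined with an attitude planner, it comes arbitrarily close to the smallest attitude error compatible with position tracking.
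\end{abstract}

\section{Introduction}
Inspection and manipulation tasks require Vertical Take-Off and Landing Unmanned Aerial Vehicles (VTOL UAVs) to follow a position and an attitude together. A \emph{vectored-thrust} platform can push only along one body axis, whereas a \emph{thrust-vectoring} platform can push within a cone around it. In both cases the most useful maneuvers tend to lie on the actuator limits: the fastest ones use all the thrust, and the feasible attitude closest to an infeasible request uses all the tilt. Along such maneuvers the controller can correct the force only in some directions, and it is not evident that tracking is possible at all.

Cascaded designs for vectored-thrust platforms are given in \cite{Lee,Roza,Naldi}, and position is given priority over attitude for thrust-vectoring platforms in \cite{Hua,Franchi}. The controller of \cite{Franchi} selects the closest feasible attitude by pointwise optimization, in a model with no upper bound on thrust or torque. Our starting point is the work of Invernizzi, Lovera and Zaccarian \cite[Thm.~2, Cor.~1 and 2]{ILZ}. They prove robust uniform asymptotic tracking with unconstrained torque, for initial attitude errors in a sublevel set of an energy function. Their reference force stays away from the maximum thrust and its vertical component stays away from zero. For attitude tracking with thrust vectoring, it must also eventually lie in a cone strictly smaller than the available one. More recently, Martins, Cardeira and Oliveira \cite{Martins} obtained robust global tracking with bounded thrust and torque for vectored-thrust platforms, assuming strict margins on both inputs, bounded snap and vertical accelerations smaller than gravity. Willebeek-LeMair and Woolsey \cite{WW} allow free fall and obtain practical position tracking with unbounded thrust.

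These results give sufficient conditions on the reference. Here we give necessary and sufficient ones, for asymptotic and for exponential tracking, and show that they always yield robust \emph{global} tracking (Theorem~\ref{thm:main}). The reference force may be discontinuous, vanish, point downward or remain on the boundary of the admissible set. The general controller replans at discrete times and uses a finite preview of the reference. For the unconstrained torque and bounded jerk considered in \cite{ILZ}, we also give a closed-form law without preview (Theorem~\ref{thm:law}), and we identify the best attitude accuracy for incompatible references (Theorem~\ref{thm:prio}). Several of our tools are classical: support functions for one-sided inputs \cite{Brammer}, the passage from controllability to sampled feedback \cite{CLSS}, nested saturations \cite{Teel}, path lifting \cite{Mayhew,Martins}, and Lyapunov functions that decrease only at sampling times \cite{AP}.

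Sections~\ref{sec:model} and \ref{sec:problem} introduce the model and the control problem. Section~\ref{sec:stab} states the stability results, and Section~\ref{sec:plan} treats incompatible references. Section~\ref{sec:ex} contains examples, and Section~\ref{sec:proofs} the main proofs.

\subsection{Notation}
The canonical basis of $\R^3$ is $e_1,e_2,e_3$, the closed unit ball is $\B$, and $\hat\omega y=\omega\times y$. The angle between two vectors is $\angle(\cdot,\cdot)\in[0,\pi]$, and $\dist(R,R')$ is the rotation angle of $R^TR'$. We write $z_+=\max\{z,0\}$ and $\sat(z)=z/\max\{1,\|z\|\}$, and $\Pi_\F$ is the Euclidean projection onto a closed convex set $\F$. Both $\sat$ and $\Pi_\F$ are $1$-Lipschitz. The letters $c,C$ denote positive constants that may change from line to line and never depend on the initial time.

\section{Dynamical model and actuation constraints}\label{sec:model}
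As in \cite{ILZ}, the vehicle is a rigid body with mass $m$ and inertia matrix $J=J^T>0$:
\begin{equation}\label{eq:model}
\dot x=v,\qquad m\dot v=-mge_3+Rf_c,\qquad \dot R=R\hat\omega,\qquad J\dot\omega=-\hat\omega J\omega+\tau_c .
\end{equation}
A locally integrable input $(f_c,\tau_c)$ is \emph{admissible} if, almost everywhere, $\tau_c\in\T\subset\R^3$ and
\begin{equation}
f_c\in\F:=\{f\in\R^3:\ \|f\|\cos\theta_M\le e_3^Tf,\ \|f\|\le T_M\}.
\end{equation}
Here $T_M>0$ and $\theta_M\in[0,\pi/2)$. The set $\F$ is compact and convex and contains $0$. The vectored-thrust configuration is $\theta_M=0$. The torque set $\T$ may be, for instance, a ball, a box or, as in \cite{ILZ}, all of $\R^3$.

\section{Control problem: trackable trajectories}\label{sec:problem}
Given a desired trajectory $(x_d,v_d,R_d,\omega_d)$ on $[0,\infty)$, define
\[
a:=m(\dot v_d+ge_3),\qquad b:=R_de_3,\qquad f^{ss}:=R_d^Ta,\qquad \tau^{ss}:=J\dot\omega_d+\hat\omega_dJ\omega_d .
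\]
Thus $a$ is the required force in the inertial frame, $b$ is the desired thrust axis, and $(f^{ss},\tau^{ss})$ is the steady state input.

\begin{assumption}\label{ass}
We have $\dot x_d=v_d$ and $\dot R_d=R_d\hat\omega_d$, the functions $v_d,\omega_d$ are locally absolutely continuous, and $\omega_d$ is bounded. There is $\tau_0>0$ such that $\tau_0\B\subset\T$ and $\tau^{ss}(t)+\tau_0\B\subset\T$ for almost all $t$.
\end{assumption}

The last requirement is void when $\T=\R^3$. The errors $e_x:=x-x_d$, $e_v:=v-v_d$, $R_e:=RR_d^T$ and $e_\omega:=\omega-\omega_d$ satisfy
\begin{align}
\dot e_x&=e_v, & m\dot e_v&=R_eR_df_c-a,\label{eq:errp}\\
\dot R_e&=R_e\,\widehat{R_de_\omega}, & J\dot e_\omega&=\tau_c-\tau^{ss}-\hat e_\omega Je_\omega-\hat e_\omega J\omega_d-\hat\omega_dJe_\omega.\label{eq:erra}
\end{align}
The right-hand sides are Lipschitz on bounded sets of errors, uniformly in time and in the admissible input. We use the product distance on the error space, and write
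$|e|^2:=\|e_x\|^2+\|e_v\|^2+\dist(R_e,I)^2+\|e_\omega\|^2$.

\begin{definition}
The desired trajectory is \emph{trackable} if there are $\delta>0$ and $\beta\in\mathcal{KL}$ such that, for every $t_0\ge0$ and every initial state with $|e(t_0)|\le\delta$, some admissible input gives
\begin{equation}\label{eq:KL}
|e(t)|\le\beta(|e(t_0)|,t-t_0)\qquad\forall t\ge t_0 .
\end{equation}
It is \emph{exponentially trackable} if one can take $\beta(r,s)=Cr\exp(-cs)$.
\end{definition}

This notion is local and allows any open-loop input. It is therefore necessary for uniform asymptotic tracking by any controller.

\begin{definition}
A controller achieves \emph{global tracking} if its inputs are admissible and \eqref{eq:KL} holds, with one $\beta\in\mathcal{KL}$, for all $t_0$ and all initial states. Tracking is \emph{robust} if, for all $\Delta,\eta>0$, there is $d_M>0$ with the following property. When disturbance forces, disturbance torques and measurement errors are bounded by $d_M$, and $|e(t_0)|\le\Delta$, then \eqref{eq:KL} holds with $\eta$ added to its right-hand side.
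\end{definition}

Trackability will be decided by two numbers. The \emph{mean force} is
\begin{equation}
\bar a:=\inf_{T>0}\ \sup_{t\ge0}\ \Big\|\frac1T\int_t^{t+T}a(s)\,ds\Big\|.
\end{equation}
The \emph{free-fall angle} is $\bar\vartheta:=\inf_{T,\rho>0}\vartheta(T,\rho)$, where
\begin{equation}
\vartheta(T,\rho):=\sup\Big\{\min_{s\in[t,t+T]}\angle(b(s),n):\ t\ge0,\ \|n\|=1,\ \int_t^{t+T}\|a\|\le\rho\Big\}
\end{equation}
and $\sup\emptyset:=0$. The function $\vartheta$ is nonincreasing in $T$ and nondecreasing in $\rho$. The angle $\bar\vartheta$ measures how far the thrust axis can stay from a fixed direction during long periods of almost free fall. It is zero if there are no such periods.

\section{Robust global stabilization of the error dynamics}\label{sec:stab}
\subsection{Planner-based controller}
The controller relies on finite maneuvers, called \emph{plans}, that halve the error.

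\begin{propty}\label{P}
There are $\gamma\in\mathcal K_\infty$ and a function $\bar T$ on $[0,\infty)$, bounded on compact subsets of $(0,\infty)$, with the following property. For every initial time and every initial error of size $r$, there is an admissible input, of integer duration between $1$ and $\bar T(r)$, along which $|e|\le\gamma(r)$ and at the end of which $|e|\le r/2$.
\end{propty}

At each planning time $t_k$, starting with $t_0$, the controller measures the error, of size $r_k$, and applies the plan for the measured error. The next planning time $t_{k+1}$ is the first of $t_k+1,t_k+2,\dots$ at which the plan has ended or the measured error exceeds $2\gamma(r_k)$. Some discontinuity is unavoidable in a global controller on $\SO$ \cite{Bhat}. The following lemma is proved in Appendix~\ref{app:replan}.

\begin{lem}\label{lem:replan}
Under Assumption~\ref{ass} and Property~\ref{P}, this controller achieves robust global tracking. If $\gamma(r)\le Cr$ and $\bar T(r)\le C$ for small $r$, the convergence is locally exponential.
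\end{lem}

The plans are constructed in Section~\ref{sec:proofs}, where our main result is proved.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass}, the following are equivalent.
\begin{enumerate}
\item[(i)] The desired trajectory is trackable.
\item[(ii)] It satisfies
\begin{equation}\label{eq:cond}
f^{ss}(t)\in\F\ \text{ a.e.},\qquad \bar a<T_M,\qquad \bar\vartheta\le\frac\pi2+\theta_M .
\end{equation}
\item[(iii)] Property~\ref{P} holds, and the planner-based controller achieves robust global tracking.
\end{enumerate}
The trajectory is exponentially trackable if and only if \eqref{eq:cond} holds with $\bar\vartheta<\pi/2+\theta_M$. In that case the plans can be chosen so that the convergence in (iii) is locally exponential.
\end{theorem}

For trajectories of bounded velocity, only feasibility has to be checked.

\begin{cor}\label{cor}
Let Assumption~\ref{ass} hold, let $v_d$ be bounded and let $T_M>mg$. Then robust global tracking, with local exponential convergence, is possible if and only if $f^{ss}(t)\in\F$ for almost all $t$.
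\end{cor}
\begin{proof}
Uniformly in $t$, $\int_t^{t+T}a=mgTe_3+O(1)$. Hence $\bar a\le mg<T_M$. Also $\int_t^{t+T}\|a\|\ge1$ for large $T$, so $\bar\vartheta=0$.
\end{proof}

\subsection{Closed-form control law}
Let now $\T=\R^3$. For $p\in\R^3$, let $\mathcal R(p)$ be the rotation about $p$ by the angle $4\arctan(\|p\|/4)$. These scaled modified Rodrigues parameters \cite{Shuster} define a local diffeomorphism from $\R^3$ onto $\SO$, with $\mathcal R(p)=I+\hat p+O(\|p\|^2)$. The controller stores the continuous lift $p$ of $R_e=\mathcal R(p)$, initialized with $\|p(t_0)\|\le4$. It obeys
\[
\dot p=G(p)R_de_\omega,\qquad G(p):=\Big(1-\frac{\|p\|^2}{16}\Big)I+\frac{\hat p}{2}+\frac{pp^T}{8},\qquad G^TG=\Big(1+\frac{\|p\|^2}{16}\Big)^2I .
\]
For a gain $\eps>0$, define
\begin{equation}\label{eq:outer}
\zeta:=e_v+\eps^2\sat(e_x),\qquad y:=-\sat(\zeta),\qquad p^*:=\eps\,a\times y,
\end{equation}
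and apply
\begin{align}
f_c&:=\Pi_\F\big(f^{ss}+\eps R_d^Ty\big),\label{eq:force}\\
\tau_c&:=\hat\omega J\omega+J\Big[\dot\omega_d-\hat\omega_de_\omega-R_d^TG^{-1}\Big(\frac{2\dot p}{\eps}+\frac{p-p^*}{\eps^2}+\dot GR_de_\omega\Big)\Big].\label{eq:torque}
\end{align}
Here $\dot p$ and $\dot G$ are functions of the current state. Substitution in \eqref{eq:model} gives
\begin{equation}\label{eq:filter}
\eps^2\ddot p+2\eps\dot p+p=p^* .
\end{equation}
The projection uses whatever force is left in the direction $y$, while the offset $p^*$ tilts the required force toward $y$. No force vector is normalized, so free fall causes no singularity.

\begin{theorem}\label{thm:law}
Let Assumption~\ref{ass} hold with $\T=\R^3$, and let $a$ be Lipschitz. If the desired trajectory is exponentially trackable, then for all sufficiently small $\eps>0$ the law \eqref{eq:outer}--\eqref{eq:torque} achieves global tracking with local exponential convergence.
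\end{theorem}

\begin{remark}
The standing assumption of \cite{ILZ} implies that $a$ is Lipschitz, $\bar a<T_M$ and $\bar\vartheta=0$. Theorem~\ref{thm:law} thus covers every feasible reference allowed there, with no cone margin and no restriction on the initial attitude or angular velocity. Since $\|f_c-f^{ss}\|\le\eps$, the thrust then stays positive for small $\eps$. The closed loop is locally Lipschitz in $(e_x,e_v,p,\dot p)$, uniformly in time, so the usual total stability argument gives robustness to small perturbations of these coordinates and of their dynamics.
\end{remark}

\section{Attitude planning for incompatible trajectories}\label{sec:plan}
When $f^{ss}\notin\F$, we follow \cite{Hua,Franchi,ILZ} and keep the position objective while replacing $R_d$ by a planned attitude $R_p$. Let $\alpha(t):=\angle(b(t),a(t))$. The distance from $R_d(t)$ to the attitudes in which the force $a(t)$ can be delivered is
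\[
d^*(t):=(\alpha(t)-\theta_M)_+ .
\]
The closest such attitude is not differentiable in general, and it may jump when $\alpha=\pi$. Nevertheless, $d^*$ is the optimal asymptotic accuracy.

\begin{theorem}\label{thm:prio}
Let Assumption~\ref{ass} hold with $\T=\R^3$. Let $a$ be Lipschitz and of class $C^2$, with $0<f_m\le\|a(t)\|\le T_M$ and $\bar a<T_M$.
\begin{enumerate}
\item[(a)] Every admissible motion with bounded $\omega$ and $e_v\to0$ satisfies
$\liminf_{t\to\infty}\big(\dist(R,R_d)-d^*\big)\ge0$.
\item[(b)] For every $\eta>0$ there is $R_p$ such that Theorem~\ref{thm:law} applies to $(x_d,R_p)$. From every initial state, the resulting motion has bounded $\omega$, $(e_x,e_v)\to0$ and
$\limsup_{t\to\infty}\big(\dist(R,R_d)-d^*\big)\le\eta$.
If $\limsup_{t\to\infty}\alpha(t)<\pi$, one can take $\eta=0$.
\end{enumerate}
\end{theorem}

In particular, if the reference is feasible after some finite time, then (b) gives $\dist(R,R_d)\to0$.

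\section{Examples}\label{sec:ex}
\subsection{Level flight at full thrust and full tilt}
Let $\theta_M>0$, $T_M=mg/\cos\theta_M$ and $R_d=I$, and let $x_d$ describe a horizontal circle with centripetal acceleration $g\tan\theta_M$. At every instant $f^{ss}$ has the largest admissible norm and the largest admissible inclination. By Corollary~\ref{cor}, this trajectory can be tracked globally, with local exponential convergence, however small the torque bound is.

\subsection{Tumbling in free fall}
Let $\T=\R^3$ and $a\equiv0$, and let $R_d$ rotate uniformly about a fixed axis $k$, with $\angle(b,k)=\chi\in(0,\pi/2]$. Over a period, $\min\angle(b,n)=|\angle(n,k)-\chi|$, so $\bar\vartheta=\pi-\chi$. The trajectory is trackable exactly when $\chi+\theta_M\ge\pi/2$, and exponentially trackable exactly when the inequality is strict. A somersault in free fall of a vectored-thrust platform ($\chi=\pi/2$, $\theta_M=0$) can therefore be tracked globally, but not exponentially.

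\subsection{Saturated torque}
One might hope that Corollary~\ref{cor} holds for every feasible trajectory, with no torque reserve either. This is false.

\begin{prop}\label{prop:torque}
Let $J$ be diagonal with distinct entries and let $T_M\ge\sqrt3\,mg$. Set $\omega_d:=(1,1,1)$, $R_d(t):=R_0\exp(t\hat\omega_d)$ with $R_0\omega_d=\sqrt3e_3$, and $f^{ss}:=\sqrt3\,mge_3$. Let $\T:=\{\tau:|\tau_i|\le|\tau_i^{ss}|,\ i=1,2,3\}$. Then $x_d$ can be taken to be a horizontal circle, $0$ is interior to $\T$, and the steady state input is admissible. The trajectory is not trackable.
\end{prop}

The proof, in Appendix~\ref{app:torque}, shows that a lag in the rotation can never be recovered while staying near the reference.

\section{Proof of the main results}\label{sec:proofs}
\subsection{Necessity in Theorem~\ref{thm:main}}
Assume (i). With zero initial error, \eqref{eq:KL} forces the error to remain zero, so $f^{ss}=f_c\in\F$ almost everywhere.

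Given $\eta>0$, choose a small $\delta>0$ with $\beta(\delta,0)\le\eta$, and $T$ with $\beta(\delta,T)\le\delta/2$. For a unit vector $n$, start at time $t$ with $e_v=-\delta n$ and all other errors zero. By \eqref{eq:errp},
\[
\frac{m\delta}2\le\int_t^{t+T}n^T(Rf_c-a).
\]
Since $n^TRf_c\le T_M$ and $n$ is arbitrary, $\|\int_t^{t+T}a\|\le T_MT-m\delta/2$. Hence $\bar a<T_M$. If $\angle(b,n)\ge\pi/2+\theta_M+\eta$ throughout the interval, then $n^TRf_c\le0$, and so $\int_t^{t+T}\|a\|\ge m\delta/2$. Thus $\vartheta(T,m\delta/4)\le\pi/2+\theta_M+\eta$. As $\eta$ is arbitrary, (ii) follows.

In the exponential case $T$ can be chosen independently of $\delta$, and $|e|\le C\delta$. From \eqref{eq:errp}--\eqref{eq:erra},
\[
m\frac{d}{dt}(R_e^Te_v)=R_df_c-R_e^Ta-m(R_de_\omega)\times R_e^Te_v .
\]
If $\angle(b,n)\ge\pi/2+\theta_M-\eta$ throughout the interval, then $n^TR_df_c\le T_M\eta$, and integration gives
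\[
\frac{m\delta}2\le TT_M\eta+mTC^2\delta^2+\int_t^{t+T}\|a\| .
\]
Fix $\delta$ and $\eta$ so small that each of the first two terms on the right is at most $m\delta/8$. Then $\int_t^{t+T}\|a\|\ge m\delta/4$. Hence $\vartheta(T,m\delta/8)\le\pi/2+\theta_M-\eta$, and the inequality in \eqref{eq:cond} is strict.

\subsection{Construction of the plans}
Assume \eqref{eq:cond}, and fix $\kappa\in(\bar a,T_M)$. Since $\|a\|\le T_M$, splitting an interval into pieces of fixed length shows that there is $L_0$ with
\begin{equation}\label{eq:mean}
\Big\|\int_Ia\Big\|\le\kappa L\qquad\text{for every interval $I$ of length }L\ge L_0 .
\end{equation}
The first lemma turns repeated authority over the velocity into authority over position and velocity.

\begin{lem}\label{lem:acc}
Given $L,M,\mu>0$, there are $N_0,c>0$ with the following property. Take $N\ge N_0$ consecutive intervals $I_k$ of length $L$, the last ending at $t_1$. For each $k$, let $\mathcal U_k$ be a convex set of measurable functions $I_k\to M\B$ such that, for every unit $n$, some $u\in\mathcal U_k$ has $\int_{I_k}n^Tu\ge\mu$. Then every point of $cN^2\B\times cN\B$ equals
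\[
\Big(\int(t_1-s)u(s)\,ds,\ \int u(s)\,ds\Big)
\]
for some concatenation $u$ of elements of the $\mathcal U_k$.
\end{lem}
\begin{proof}
The attainable pairs form a convex set. Fix $(\lambda_x,\lambda_v)\in\R^6$ and put $S:=\sum_{j=0}^{N-1}\|\lambda_v+jL\lambda_x\|$. On the interval ending at $t_1-jL$, the weight $\lambda_v+(t_1-s)\lambda_x$ is within $L\|\lambda_x\|$ of $\lambda_v+jL\lambda_x$. So the support function at $(\lambda_x,\lambda_v)$ is at least $\mu S-NML^2\|\lambda_x\|$.

For $N\ge2$, pairing $j$ with $N-1-j$ gives $S\ge\frac3{16}N^2L\|\lambda_x\|$. Also $N\|\lambda_v\|\le S+N^2L\|\lambda_x\|/2$. Thus $9S\ge N\|\lambda_v\|+N^2L\|\lambda_x\|$. For $N\ge\max\{2,18ML/\mu\}$, the support function is therefore at least $2c(N^2\|\lambda_x\|+N\|\lambda_v\|)$, with $c:=\mu\min\{2,L\}/36$. The closure of the attainable set then contains $2cN^2\B\times2cN\B$, and a convex subset of $\R^6$ contains the interior of its closure.
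\end{proof}

\begin{lem}[Large errors]\label{lem:large}
For every $\Delta>0$ there are an integer $T$ and a number $\Gamma$ such that any error of size at most $\Delta$, at any initial time, can be steered to zero in time $T$ with $|e|\le\Gamma$.
\end{lem}
\begin{proof}
The torque $-\tau_0J\omega/\|J\omega\|$ reduces $\|J\omega\|$ at rate $\tau_0$ and brings the body to rest. By time reversal, any attitude state can be reached from rest at a suitable attitude. Two attitudes at rest can be joined by a slow rotation about a fixed axis, with torque in $\tau_0\B$. Hence there is $T_r$ such that any two attitude states with $\|\omega\|\le\Delta+\sup\|\omega_d\|$ can be joined in time exactly $T_r$, with admissible torque and uniformly bounded $\omega$.

Choose an integer $L\ge L_0$ with $T_M(L-6-8T_r)\ge\kappa L$. On each of $N$ consecutive intervals $I_k$ of length $L$, schedule eight such reorientations, separated by seven periods at rest. Six of these periods have unit length, with $Re_3=\pm e_i$, $i=1,2,3$. The seventh has length $L-6-8T_r$, with $Re_3$ along $\int_{I_k}a$ (arbitrary if this vanishes). The schedule starts from the initial attitude state, ends at $(R_d,\omega_d)$, and is at rest between the intervals.

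With this attitude motion fixed, let $\mathcal U_k$ consist of the functions $Rf_c-a$ with $f_c(\cdot)\in\F$. By \eqref{eq:mean}, the long period can supply the impulse $\int_{I_k}a$, and the short periods can add any impulse in $T_M\B$. So Lemma~\ref{lem:acc} applies with $\mu=T_M$ and $M=2T_M$. By \eqref{eq:errp}, we need to attain the pair $-m(e_x+NLe_v,\,e_v)$, evaluated at the initial time. This is possible as soon as $m\Delta(1+NL)\le cN^2$ and $m\Delta\le cN$. The error is bounded because the duration, the force and $\omega$ are bounded.
\end{proof}

For small errors we prescribe the attitude error as $R_e=\exp\hat q$, with $q$ of class $C^1$ and piecewise $C^2$. Then $e_\omega=R_d^TH(q)\dot q$ for a smooth matrix $H$ with $H(0)=I$. Since $\omega_d$ is bounded, \eqref{eq:erra} shows that, for $\sigma\le1$,
\begin{equation}\label{eq:slow}
\|q\|,\|\dot q\|,\|\ddot q\|\le\sigma\quad\Longrightarrow\quad\|e_\omega\|+\|\tau_c-\tau^{ss}\|\le C\sigma .
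\end{equation}
For small $\sigma$ this torque is admissible by Assumption~\ref{ass}. In particular, taking $q$ cubic, an attitude and angular velocity error of small size $r$ can be removed in unit time while remaining $O(r)$.

Given $L\ge L_0$ and $\rho>0$, call an interval $I$ of length $L$ \emph{exciting} if
\begin{equation}\label{eq:exc}
\int_I\|a\|\ge\rho\qquad\text{or}\qquad\max_{\|n\|=1}\ \min_{I}\angle(b,n)\le\frac\pi2+\theta_M-\rho .
\end{equation}
Let $\mathcal Q(I)$ be the set of $C^2$ functions $q$ supported in the interior of $I$ with $\|q\|,\|\dot q\|,\|\ddot q\|\le1$. Let $h(t,n):=\max_{f\in\F}n^TR_d(t)f$. This function is continuous. For unit $n$, it equals $T_M$ when $\angle(b,n)\le\theta_M$, and it vanishes exactly when $\angle(b,n)\ge\pi/2+\theta_M$.

\begin{lem}[Excitation]\label{lem:exc}
There is $\mu=\mu(L,\rho)>0$ such that, for every exciting interval $I$ and every unit $n$,
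\begin{equation}\label{eq:gap}
\int_I\big(h(\cdot,n)-n^Ta\big)+\sup_{q\in\mathcal Q(I)}\int_Iq^T(a\times n)\ge2\mu .
\end{equation}
\end{lem}
\begin{proof}
Both terms are nonnegative. If the claim fails, they both tend to zero along a sequence of exciting intervals and unit vectors $n_j$. Shift the intervals to $[0,L]$ and denote the shifted data by $R_{d,j},b_j,a_j$. Along a subsequence, $n_j\to n$, the $R_{d,j}$ converge uniformly, and the $a_j$ converge weak-$*$ in $L_\infty$. For the rest of this proof, $R_d,b,a,h$ refer to the limits.

Since $\F$ is closed and convex, $R_d^Ta\in\F$ almost everywhere. Passing to the limit in the two terms gives $n^Ta=h$ and $a\times n=0$, that is, $a=hn$ almost everywhere. At almost every time with $h>0$, the vector $R_d^Tn$ therefore lies in the cone, and so $h=T_M$. By continuity, $h\equiv T_M$ or $h\equiv0$.

In the first case $a\equiv T_Mn$, which contradicts \eqref{eq:mean}. In the second case $\cos\theta_M\int\|a_j\|\le\int b_j^Ta_j\to0$, and $\angle(b,n)\ge\pi/2+\theta_M$ on $[0,L]$. This contradicts \eqref{eq:exc} for large $j$.
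\end{proof}

\begin{lem}[Small errors, exciting intervals]\label{lem:small}
Given $L\ge L_0$ and $\rho>0$, there are $N,C,\delta$ with the following property. If the $N$ consecutive intervals of length $L$ starting at $t_0+1$ are exciting, then any error of size $r\le\delta$ at $t_0$ can be reduced to size at most $r/2$ in time $1+NL$, with $|e|\le Cr$.
\end{lem}
\begin{proof}
On $[t_0,t_0+1]$, remove the attitude and angular velocity errors while applying $f_c=f^{ss}$. The error stays $O(r)$. On each subsequent interval $I_k$ take
\[
R_e=\exp(\sigma\hat q),\qquad f_c=(1-\sigma)f^{ss}+\sigma f,
\]
with $q\in\mathcal Q(I_k)$ and $f(\cdot)\in\F$. For small $\sigma$ this is admissible, by convexity and \eqref{eq:slow}. It gives
\[
m\dot e_v=\sigma u+O(\sigma^2),\qquad u:=q\times a+R_df-a .
\]
The functions $u$ form a convex set bounded by $3T_M$. Since $n^T(q\times a)=q^T(a\times n)$, Lemma~\ref{lem:exc} shows that Lemma~\ref{lem:acc} applies. Fix $N\ge N_0$ and take $\sigma=Cr$ with $C$ large. We can then attain the pair $-m\sigma^{-1}(e_x+NLe_v,\,e_v)$, evaluated at $t_0+1$. The error is $O(r)$ throughout and $O(r^2)$ at the end.
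\end{proof}

The next lemma treats the critical case. A small force, applied at a slightly tilted attitude, supplies the authority that the linearization lacks.

\begin{lem}[Small errors, free fall]\label{lem:fall}
For every $\eta>0$ there are an integer $L\ge L_0$ and $\rho>0$ with the following property. On any interval $I$ of length $L$ with $\int_I\|a\|\le\rho$, any initial error of size at most $\rho$ can be steered to zero with $|e|\le\eta$.
\end{lem}
\begin{proof}
Fix a small $\chi\in(0,1)$. By \eqref{eq:cond}, there are an integer $T'\ge1$ and $\rho'>0$ with $\vartheta(T',\rho')\le\pi/2+\theta_M+\chi/2$. We will take $\rho\le\rho'$. Put $c_0:=\sin(\chi/2)$, and let $n_1,\dots,n_K$ be a $c_0/4$-net of the unit sphere. Let $I$ consist of a unit interval followed by $N$ blocks, each made of $K$ segments of length $T'+2$.

In the middle part, of length $T'$, of the $j$th segment of a block there is a time $s_j$ with $\angle(b(s_j),n_j)\le\pi/2+\theta_M+\chi/2$. Take the force $f_j\in\F$ of norm $T_M$ for which $R_d(s_j)f_j$ is closest in direction to $n_j$. Rotating it toward $n_j$ by at most $\chi$, we find $q_j\in\chi\B$ with
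\[
n_j^T\exp(\hat q_j)R_d(s_j)f_j\ge c_0T_M .
\]
Set $q=q_j$ on the middle part, and join it to $q=\dot q=0$ by cubics on the two outer unit intervals. By \eqref{eq:slow}, if $\chi$ was chosen small enough, the attitude motion $R=\exp(\hat q)R_d$ has admissible torque and contributes at most $\eta/2$ to $|e|$.

Since $\omega_d$ is bounded, there is $\ell>0$, depending only on $\chi$ and $\sup\|\omega_d\|$, with the following property. If $\|n-n_j\|\le c_0/4$, then $n^TRf_j\ge c_0T_M/2$ on an interval of length $\ell$ containing $s_j$. Apply $f_j$ there and zero force elsewhere. This shows that the functions $Rf$, $f(\cdot)\in\F$, satisfy the hypothesis of Lemma~\ref{lem:acc} on every block, with $\mu=c_0T_M\ell/2$. Fix $N\ge N_0$ so that $L:=1+NK(T'+2)\ge L_0$.

On the first unit interval, remove the attitude and angular velocity errors with $f_c=0$. By \eqref{eq:errp}, the pair of integrals of $Rf_c$ needed to cancel $e_x$ and $e_v$ at the end of $I$ is $O(\rho)$, because the initial error and $\int_I\|a\|$ are at most $\rho$. It is thus $\sigma$ times an attainable pair, with $\sigma=C\rho$. For small $\rho$, the corresponding force $f_c=\sigma f$ is admissible, and $e_x,e_v$ remain $O(\rho)$. It remains to choose $\rho$ small enough.
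\end{proof}

\subsection{Sufficiency in Theorem~\ref{thm:main}}
Given $\eta>0$, take $L,\rho$ from Lemma~\ref{lem:fall}, and then $N$ from Lemma~\ref{lem:small}. Consider an error of size $r$ at $t_0$, and the $N$ intervals of length $L$ starting at $t_0+1$. If all of them are exciting, use Lemma~\ref{lem:small}. Otherwise $\int_I\|a\|<\rho$ on one of them. Apply the steady state input until that interval begins. By Gr\"onwall's inequality the error stays below $Cr$, so Lemma~\ref{lem:fall} applies if $r$ is small.

Hence there is $\delta(\eta)>0$ such that every error of size at most $\delta(\eta)$ can be halved in an integer time at most $1+NL$, with $|e|\le\eta$. Choose $\delta_j\le\delta(1/j)$ strictly decreasing to zero. For $r\in(\delta_{j+1},\delta_j]$ use the plans for $\eta=1/j$. For $r>\delta_1$ use Lemma~\ref{lem:large} with $\Delta=\lceil r\rceil$, and for $r=0$ use the steady state input for unit time. The durations are bounded for $r$ in compact subsets of $(0,\infty)$. The bounds on $|e|$ are locally bounded in $r$ and tend to zero with $r$, so they have a majorant in $\mathcal K_\infty$. This proves Property~\ref{P}, and Lemma~\ref{lem:replan} gives (iii). Clearly (iii) implies (i).

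If $\bar\vartheta<\pi/2+\theta_M$, choose an integer $L\ge L_0$ and $\rho>0$ with $\vartheta(L,\rho)\le\pi/2+\theta_M-\rho$. Then every interval of length $L$ is exciting. Lemma~\ref{lem:small} alone handles all small errors, with $\gamma(r)\le Cr$ and a fixed duration. By Lemma~\ref{lem:replan}, the convergence is locally exponential. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:law}}
By Theorem~\ref{thm:main} and the preceding paragraph, we can fix $L,\rho$ such that every interval of length $L$ is exciting. In this proof $c,C$ and the $O(\cdot)$ terms are independent of $\eps$, which is taken small.

\subsubsection*{Averaged damping}
Define
\[
w(t,y):=R_d\Pi_\F(f^{ss}+\eps R_d^Ty)-a,\qquad \Phi(t,y):=(a\times y)\times a+w(t,y)/\eps .
\]
Then $\|w\|\le\eps\|y\|$, $\Phi(t,0)=0$, and $\Phi$ is $C$-Lipschitz in $y$. Equation \eqref{eq:errp} becomes
\begin{equation}\label{eq:ev}
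m\dot e_v=\eps\Phi(t,y)+(p-p^*)\times a+O\big(\|p\|^2+\eps\|p\|\|y\|\big).
\end{equation}
Let $y=Yn$, with $\|n\|=1$ and $0<Y\le1$, and put $D:=h(t,n)-n^Ta\in[0,2T_M]$. The vector $w$ maximizes $\eps y^Tw-\|w\|^2/2$ over the convex set $R_d\F-a$. This set contains $0$ and a vector $w_0$ with $n^Tw_0=D$ and $\|w_0\|\le2T_M$. Comparison with $\eps YDw_0/(4T_M^2)$, which belongs to the set for $\eps\le2T_M$, gives $n^Tw\ge\eps YD^2/(8T_M^2)$. Hence
\[
n^T\Phi(t,Yn)\ge Y\big(\|a\times n\|^2+D^2/(8T_M^2)\big).
\]
By \eqref{eq:gap}, $\int_I(D+\|a\times n\|)\ge2\mu$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{eq:damp}
\int_In^T\Phi(t,Yn)\,dt\ge cY\qquad\text{for every interval $I$ of length }L .
\end{equation}

\subsubsection*{Variation over one interval}
Put $P:=\|p\|+\eps\|\dot p\|$. In the time scale $t/\eps$, \eqref{eq:filter} is a fixed stable linear system, so
\begin{equation}\label{eq:P}
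P(t)\le C\exp\Big(-\frac{t-t'}{2\eps}\Big)P(t')+C\sup_{[t',t]}\|p^*\| .
\end{equation}
As $\|p^*\|\le\eps T_M$, solutions are complete, and $P\le C\eps$ after a transient of length $2\eps(\log(P(t_0)/\eps))_+$. This transient is absent for small initial errors, and during it $\|\dot e_v\|\le2T_M/m$. Divide the remaining time into intervals of length $L$. At the left end $t'$ of such an interval $I$, set
\[
S:=\|\zeta\|,\quad Y:=\|y\|=\min\{S,1\},\quad X:=\eps^2\|\sat(e_x)\|,\quad Z:=P/\eps,\quad E:=X+Y+Z\le C .
\]
Let $X^*,Y^*$ be the suprema over $I$ of $\eps^2\|\sat(e_x)\|$ and $\|y\|$. By \eqref{eq:P} and \eqref{eq:errp}, $P+\|\dot e_v\|\le C\eps(Z+Y^*)$ on $I$. The oscillation of $\sat(e_x)$ on $I$ is at most $\min\{2,L\sup_I\|e_v\|\}\le C(X^*+Y^*)$. Consequently
\[
X^*+Y^*\le X+Y+C\eps(X^*+Y^*+Z),
\]
so $X^*+Y^*\le CE$. It follows that on $I$ we have $P\le C\eps E$, that $\zeta$ and $y$ oscillate by $O(\eps E)$, and that $\eps^2\sat(e_x)$ oscillates by $O(\eps^2E)$.

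Since $a$ is Lipschitz, $\|p^*(t)-p^*(s)\|\le C\eps E(|t-s|+\eps)$ for $t,s\in I$. The impulse response $\eps^{-2}t\exp(-t/\eps)$ of \eqref{eq:filter} has integral $1$ and first moment $2\eps$. Therefore
\[
\|p(t)-p^*(t)\|\le C\eps E\exp\Big(-\frac{t-t'}{2\eps}\Big)+C\eps^2E,\qquad\text{and so}\qquad\int_I\|p-p^*\|\le C\eps^2E .
\]
Denote values at the right end of $I$ by the superscript $+$. Integrating \eqref{eq:ev} and $\dot e_x=\zeta-\eps^2\sat(e_x)$, we obtain
\begin{align*}
\zeta^+&=\zeta(t')+\frac{\eps}{m}\int_I\Phi(t,y(t'))\,dt+O(\eps^2E),\\
e_x^+&=e_x(t')-L\eps^2\sat(e_x(t'))+L\zeta(t')+O(\eps E).
\end{align*}

\subsubsection*{Lyapunov function}
For $\zeta\ne0$ we have $\|\zeta+z\|\le\|\zeta\|+\zeta^Tz/\|\zeta\|+\|z\|^2/(2\|\zeta\|)$. Together with \eqref{eq:damp} and \eqref{eq:P}, this yields
\begin{align*}
S^+&\le S-c\eps Y+C\eps^2E,\\
\|e_x^+\|&\le\|e_x(t')\|-LX+LS+C\eps E,\\
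Z^+&\le Z/2+CY+C\eps E .
\end{align*}
Since $(1+2S)Y\ge S$ and $E\le C$, the first inequality shows that the increment of $S+S^2$ is at most $-c\eps S+C\eps^2(S+X+Z)$. Hence $V:=S+S^2+\eps^{3/2}(\|e_x\|+Z)$ satisfies, for small $\eps$,
\[
V^+-V\le-c\,\eps^{3/2}(S+X+Z)\le-c_\eps\min\{V,1\},
\]
with $c_\eps>0$ depending on $\eps$. The function $V$ is positive definite and proper in $(e_x,\zeta,p,\dot p)$, and it is comparable to the norm of this vector near zero. With the estimates inside each interval, this gives uniform global asymptotic stability and local exponential stability in these coordinates. Finally, $|e|\le C\|(e_x,\zeta,p,\dot p)\|$ at all times, and the reverse bound holds at $t_0$ because $\|p(t_0)\|\le4$. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:prio}}
(a) Suppose that $\dist(R,R_d)\le d^*-\eta$ at times $t_j\to\infty$, for some $\eta\in(0,\pi/2)$. Then $\angle(Re_3,a)\ge\theta_M+\eta$ at $t_j$. So $a(t_j)$ is at distance at least $\mu:=f_m\sin\eta$ from the convex cone generated by $R(t_j)\F$. There is thus a unit $n_j$ with $n_j^Ta(t_j)\ge\mu$ and $n_j^TR(t_j)f\le0$ for all $f\in\F$. Since $R$ and $a$ are Lipschitz, $mn_j^T\dot e_v\le-\mu/2$ on $[t_j,t_j+\ell]$, with $\ell>0$ independent of $j$. This contradicts $e_v\to0$.

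(b) Assume first that $\sup\alpha<\pi$. Set $u:=b\times a/\|b\times a\|$ and $R_p:=\exp(\varphi\hat u)R_d$, with $\varphi$ chosen as follows.

If $\theta_M=0$, take $\varphi:=\alpha$. Then $\varphi u$ is a smooth function of $b$ and $a/\|a\|$ for $\alpha<\pi$. If $\theta_M>0$, take a smooth convex $\psi$ with $\psi(z)=z_+$ for $|z|\ge1$, and set
\[
\varphi:=\lambda\,\psi\Big(\frac{\alpha-\theta_M}{\lambda}\Big),\qquad\lambda(t):=\frac{\theta_M}{2(1+t)} .
\]
Then $\varphi=0$ for $\alpha\le\theta_M/2$, and $d^*\le\varphi\le\min\{\alpha,d^*+\lambda\}$. Moreover $\dot\varphi$ is bounded, because $\psi'$ and $\psi(z)-z\psi'(z)$ are bounded.

In both cases the angular velocity of $R_p$ is bounded and locally absolutely continuous, $\angle(R_pe_3,a)=\alpha-\varphi\le\theta_M$, and $\dist(R_p,R_d)-d^*\to0$. The trajectory $(x_d,R_p)$ is feasible, with $\bar a<T_M$ and $\bar\vartheta=0$. Theorems~\ref{thm:main} and \ref{thm:law} give the claim with $\eta=0$.

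In general, we first move $R_d$ slightly so as to avoid $\alpha=\pi$. Fix a small $\chi>0$, and let $\mathcal C$ be the circle of radius $\chi$ about $e_3$ on the unit sphere. The curve $z_0:=-R_d^Ta/\|a\|$ is Lipschitz. Take equally spaced times $t_k$ between which it moves by at most $\chi/8$. Choose points $z(t_{k+1})\in\mathcal C$ at distance at least $\chi/2$ from $z_0(t_k)$, and $z(t_0)\in\mathcal C$ at distance at least $\chi/2$ from $z_0(t_0)$. Both $z(t_k)$ and $z(t_{k+1})$ lie outside the spherical cap of radius $\chi/4$ about $z_0(t_k)$. The part of $\mathcal C$ outside this cap is connected, so we can join them there by a smooth motion that is stationary near its ends and has uniformly bounded speed. The resulting curve $z$ stays at distance at least $\chi/8$ from $z_0$.

Let $Q(t)$ be the rotation of angle $\chi$ taking $e_3$ to $z(t)$. The reference $R_dQ$ is at distance $\chi$ from $R_d$, and its angle $\alpha'$ satisfies $\alpha'\le\pi-\chi/8$ and $|\alpha'-\alpha|\le\chi$. The first case, applied to $R_dQ$, proves the claim with $\eta=2\chi$. If $\limsup\alpha<\pi-2\chi$, we can return $Q$ smoothly to $I$ after a finite time while keeping $\sup\alpha'<\pi$. This gives $\eta=0$. \hfill$\square$

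\section{Conclusions}
For the conic actuation model, trackability of a full-pose reference is decided by feasibility, the mean force and the free-fall angle. No margin on thrust or tilt is needed, and local trackability already implies robust global tracking. Some questions remain open. Without a torque reserve feasibility is not enough, and we have no criterion for that case or for constraints that couple force and torque. The closed-form law covers neither bounded torque nor the critical case $\bar\vartheta=\pi/2+\theta_M$, where our controller uses preview. The constants in the proofs have not been optimized for transient performance.

\appendices
\section{Proof of Lemma~\ref{lem:replan}}\label{app:replan}
Note that $\gamma(r)\ge r$. Consider all finite sequences with $r_0\le2r$, $r_{k+1}\le3r_k/4$ and $0\le t_{k+1}-t_k\le\bar T(r_k)$. Let $\beta_0(r,s)$ be the supremum of $2\gamma(r_k)$ over these sequences and over all $k$ with $t_{k+1}-t_0\ge s$. This function is nondecreasing in $r$, nonincreasing in $s$, and at most $2\gamma(2r)$. It tends to zero as $s\to\infty$, because only boundedly many $r_k$ exceed a given positive level and $\bar T$ is bounded on their range. So $\beta_0\le\beta$ for some $\beta\in\mathcal{KL}$.

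Fix $\Delta,\eta>0$, and choose $\sigma_1\le\Delta$ with $2\gamma(\sigma_1)\le\eta$. Let $\sigma\in(0,\sigma_1)$ and $d_M\le\sigma/8$ be small.

Suppose first that $r_k<\sigma$. At $t_k$, and at each checking instant before $t_{k+1}$, the true error has size at most $2\gamma(\sigma)+d_M$. The planned error has size at most $\gamma(\sigma)$. Gr\"onwall's inequality over the following unit interval gives $|e|\le C(\gamma(\sigma)+d_M)$ on $[t_k,t_{k+1}]$, with $C$ independent of $\sigma$ and $d_M$. Fix $\sigma$ so small that this bound, increased by $d_M$, is at most $\sigma_1$. Then $r_{k+1}\le\sigma_1$ and $|e|\le\eta$ on this interval.

Suppose next that $r_k\in[\sigma,2\Delta]$. These plans have uniformly bounded durations and errors. So, for $d_M$ small enough, the true error stays within $\sigma/8$ of the planned one. The plan is then not interrupted, $|e|\le2\gamma(r_k)$, and $r_{k+1}\le r_k/2+\sigma/8+d_M\le3r_k/4$.

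Thus, once some $r_k\le\sigma_1$, all later ones are at most $\sigma_1$ and $|e|\le\eta$ from then on. If $r_0>\sigma_1$, then $r_0\le2|e(t_0)|$, and the bound $\beta_0$ applies until that moment. Hence
\[
|e(t)|\le\max\{\beta(|e(t_0)|,t-t_0),\eta\}.
\]
Without perturbations this holds for every $\eta$, which gives \eqref{eq:KL}. In that case $r_k\le2^{-k}r_0$, and the last assertion of the lemma follows. \hfill$\square$

\section{Proof of Proposition~\ref{prop:torque}}\label{app:torque}
The force $a=R_df^{ss}$ has vertical component $mg$ and a uniformly rotating horizontal component, so $x_d$ can be a horizontal circle. Also $\tau^{ss}=(J_3-J_2,J_1-J_3,J_2-J_1)$ has no zero entry.

Put $\nu_i:=1-\tau_{c,i}/\tau^{ss}_i\ge0$, $D:=\operatorname{diag}(-\tau_i^{ss}/J_i)$ and $\mathbf 1:=(1,1,1)$. Euler's equations give
\begin{equation}\label{eq:euler}
\dot e_\omega=Ae_\omega+D\nu+O(\|e_\omega\|^2),\qquad A:=D(\mathbf 1\mathbf 1^T-I).
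\end{equation}
The matrix $A$ has zero trace and nonzero determinant, so it has no eigenvalue on the imaginary axis.

Suppose that the trajectory is trackable, and consider a motion with $e_\omega(0)=0$, $|e|\le\eta$ and $|e|\to0$, where $\eta$ is small. Integrate the stable part of \eqref{eq:euler} forward from $0$ and the unstable part backward from $T$. After absorbing the quadratic term, we get
\begin{equation}\label{eq:L1}
\int_0^T\|e_\omega\|\le C\Big(\|e_\omega(T)\|+\int_0^T\mathbf 1^T\nu\Big),
\end{equation}
with $C$ independent of $T$ and $\eta$. Write $R_e=\exp\hat q$ and $\phi:=\sqrt3e_3^Tq$. Since $\sqrt3R_d^Te_3=\mathbf 1$, we have $\dot\phi=\mathbf 1^Te_\omega+O(\eta\|e_\omega\|)$. Multiplying \eqref{eq:euler} by $\mathbf 1^TD^{-1}$ then gives
\[
2\dot\phi=\mathbf 1^TD^{-1}\dot e_\omega-\mathbf 1^T\nu+O(\eta\|e_\omega\|).
\]
Integrating and using \eqref{eq:L1}, we obtain $\phi(T)-\phi(0)\le C\|e_\omega(T)\|$ for small $\eta$. Letting $T\to\infty$ gives $\phi(0)\ge0$. But there are arbitrarily small initial errors with $e_\omega(0)=0$ and $\phi(0)<0$, a contradiction. \hfill$\square$

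\end{document}
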